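# Exact factorization of Drinfeld–Cartan series for affine quantum symmetric pairs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Przeździecki's factorization theorem expresses the Drinfeld–Cartan series of an affine quantum symmetric pair through those of the quantum loop algebra, up to an undetermined remainder of positive degree. We replace this congruence by an identity in every quasi-split untwisted type: the two series are conjugate by an explicit infinite product of rank one quasi K-matrices. We also prove an exact coproduct formula and a Khoroshkin–Tolstoy type product formula for the affine quasi K-matrix. On every finite-dimensional module the triangular factors are rational, and for $|q|\ne1$ the quasi K-matrix is meromorphic.

## 1. Introduction

Let $U=U_q(L\mathfrak g)$, and let $U^\imath\subset U$ be the quasi-split coideal subalgebra attached to a diagram involution $\tau$ of $\mathfrak g$. The split case is $\tau=\mathrm{id}$. The Drinfeld presentation of $U^\imath$ contains commuting series $\vartheta_i(z)$, written $\grave{\boldsymbol\Theta}_i(z)$ in [P]. Put
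$$\varphi_i(z)=\phi_i^-(z^{-1})\,\phi_{\tau i}^+(Cz),$$
and let $U_{>0}$ be the span of the elements of positive Drinfeld degree.

**Previous results.** The factorization and coproduct theorems state that
$$\vartheta_i(z)\equiv\varphi_i(z)\bmod U_{>0}[[z]],\qquad \Delta\vartheta_i(z)\equiv\vartheta_i(z)\otimes\varphi_i(z)\bmod (U\otimes U_{>0})[[z]].\tag{1}$$
Przeździecki [P] proved them in split type A. Li and Przeździecki treated split types B, C, D [LP1] and type AIII [LP2]. The best result to date is due to Lu and Pan [LuP, Theorem B], who proved (1) in all quasi-split untwisted types, also allowing a central charge. These congruences determine the eigenvalues of $\vartheta_i(z)$ on $U$-modules, but not the eigenvectors or Jordan blocks.

Lu and Pan [LuP, Theorem D] and Appel, Li, Przeździecki and Vlaar [ALPV] also constructed a second, topological realization of $U^\imath$, adapted to the Drinfeld coproduct. The paper [ALPV] constructs abelian K-matrices for it. Its introduction states two expectations:

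- The full K-matrix has a Gauss factorization with rational triangular factors. A product formula is also asked for in [P, §1.7].
- One triangular factor conjugates the standard realization into the topological one.

It also records that meromorphicity of the K-matrix on arbitrary finite-dimensional modules is open, even for $\mathfrak{sl}_2$. Evidence for the factorization, on two-dimensional modules in rank one, appears in [BG].

**What is new.** We turn both congruences (1) into exact conjugation formulas (Theorems A and C). The proof is uniform in the type and does not use (1), so it also reproves (1) for $U_q(L\mathfrak g)$. For quasi-split pairs with standard balanced parameters, we prove both expectations of [ALPV] and the meromorphicity (Theorems A, B and D). We formulate these results for the quasi K-matrix. We do not treat Satake diagrams with black nodes or twisted affine types.

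The construction combines the partial quasi K-matrices of Dobson and Kolb [DK], the intertwining property of Wang and Zhang [WZ, Z2], and Khoroshkin and Tolstoy's idea of twisting by an infinitely long translation [KT]. The main new step is the degree bound in Lemma 4.

## 2. Conventions and quoted results

We work over $\mathbb C$ and fix $q^{1/2}$. We take $q$ transcendental, because several quoted results are stated for generic $q$. Our own arguments use only that $q$ is not a root of unity. Write $\{a,b\}=ab+ba$ and $\boldsymbol\delta(z)=\sum_{n\in\mathbb Z}z^n$.

### 2.1. The quantum loop algebra

Let $\mathfrak g$ be simple, with nodes $I$, root lattice $Q$ and fundamental coweights $\omega_i$. Put $\hat I=I\cup\{0\}$, $\hat Q=Q\oplus\mathbb Z\delta$ and $\hat Q_+=\sum_{i\in\hat I}\mathbb N\alpha_i$. Write $\mu=\bar\mu+d(\mu)\delta$, and call $\bar\mu\in Q$ the *Drinfeld degree*. Short roots have squared length $2$, and $q_i=q^{(\alpha_i,\alpha_i)/2}$.

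The $\hat Q$-graded algebra $U$ has the usual generators $E_i,F_i,K_i^{\pm1}$ ($i\in\hat I$), with $K_\delta=1$ and
$$\Delta E_i=E_i\otimes1+K_i\otimes E_i,\qquad\Delta F_i=F_i\otimes K_i^{-1}+1\otimes F_i.$$
Let $U^+$ and $U^-$ be generated by the $E_i$ and the $F_i$ respectively. Let $\sigma$ be the anti-involution that fixes $E_i,F_i$ and inverts $K_i$.

The extended affine Weyl group $\widetilde W$ contains the translations $t_\lambda(\mu)=\mu-\langle\lambda,\bar\mu\rangle\delta$. We write $v'\cdot v$ for a product in which lengths add. Let $T_v$ be Lusztig's automorphisms, built from $T_i=T''_{i,1}$, so that $T_i^{-1}E_i=-K_i^{-1}F_i$. For dominant $\lambda$ put $T_\lambda=T_{t_\lambda}$.

**(F1)** [Lu] We have $T_vU_\mu=U_{v\mu}$ and $\sigma T_v^{-1}\sigma=T_{v^{-1}}$. If $v^{-1}\alpha_j>0$, then $T_v^{-1}E_j\in U^+$. An element of $U^+_\mu$, $\mu\ne0$, that commutes with all $F_i$ is zero.

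**(F2)** [Be] Fix signs $o(i)$, $i\in I$, alternating along edges. The Drinfeld generators are
$$x^+_{i,k}=o(i)^kT_{\omega_i}^{-k}E_i,\qquad x^-_{i,k}=o(i)^kT_{\omega_i}^{k}F_i,\qquad x_i^\pm(z)=\sum_{k\in\mathbb Z}x^\pm_{i,k}z^k,$$
together with the commuting coefficients of
$$\phi_i^\pm(z)=\sum_{k\ge0}\phi^\pm_{i,\pm k}z^{\pm k}=K_i^{\pm1}\exp\Big(\pm\sum_{m\ge1}h_{i,\pm m}z^{\pm m}\Big).$$
Our $h_{i,m}$ is $q_i-q_i^{-1}$ times the usual one, and it lies in $U^+_{m\delta}$ for $m>0$. The automorphism $T_{\omega_j}$ fixes all $\phi^\pm_i(z)$, and it fixes $x_i^\pm(z)$ for $i\neq j$. With $b_{ij}(m)=(q^{m(\alpha_i,\alpha_j)}-q^{-m(\alpha_i,\alpha_j)})/m$, we have
$$[h_{i,m},x_j^\pm(w)]=\pm b_{ij}(m)w^{-m}x_j^\pm(w),\tag{2}$$
$$[x_i^+(z),x_j^-(w)]=\delta_{ij}\,\boldsymbol\delta(z/w)\,\frac{\phi_i^+(w)-\phi_i^-(w)}{q_i-q_i^{-1}},\tag{3}$$
$$(w-q^{\pm(\alpha_i,\alpha_j)}z)\,x_i^\pm(z)x_j^\pm(w)=(q^{\pm(\alpha_i,\alpha_j)}w-z)\,x_j^\pm(w)x_i^\pm(z).\tag{4}$$
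Exponentiating (2) gives
$$\phi_i^+(z)x_j^\pm(w)=g_{ij}(z/w)^{\pm1}x_j^\pm(w)\phi_i^+(z),\qquad g_{ij}(t)=\frac{q^{(\alpha_i,\alpha_j)}-t}{1-q^{(\alpha_i,\alpha_j)}t}\in\mathbb C[[t]].\tag{5}$$

**Completion.** Let $\widehat U$ be the algebra of formal sums $Z=\sum_\mu Z_\mu$, with $Z_\mu\in U_\mu$, supported in a translate of $\hat Q_+$. Limits are taken componentwise. Write $Z^{[\beta]}$ for the part of Drinfeld degree $\beta$, and put
$$\operatorname{ord}Z=\min\{d(\mu):Z_\mu\ne0\},\qquad G=1+\prod_{\mu\ne0}U^+_\mu.$$
Conjugation by the group $G$ preserves $\operatorname{ord}$.

We apply $\sigma$ and $T_v$ componentwise. The map $T_v$ need not preserve $\widehat U$, but it respects every product whose factors and their images lie in $\widehat U$.

### 2.2. The coideal subalgebra

Extend $\tau$ by $\tau0=0$. For $i\in\hat I$ put
$$\gamma_i=\alpha_i+\alpha_{\tau i},\qquad p_i=q^{(\alpha_i,\alpha_{\tau i})},\qquad\varsigma_i=-q^{-(\alpha_i,\gamma_i)/2}.$$
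Thus $\varsigma_i^2q_i^2p_i=1$. The algebra $U^\imath$ is generated by
$$B_i=F_i+\varsigma_iE_{\tau i}K_i^{-1},\qquad k_i=K_iK_{\tau i}^{-1}\qquad(i\in\hat I).$$
The $\varsigma_i$ are the distinguished parameters of [WZ]. Other parameters are discussed at the end of §3. Elements of $\tau$-invariant degree commute with all $k_i$.

**(F3)** [BK, AV], in the form [WZ, Theorem 3.16]. There is a unique $\Upsilon\in G$, the *quasi K-matrix*, with $B_i\Upsilon=\Upsilon\sigma(B_i)$ for all $i\in\hat I$. It is supported on $\sum_{i\in\hat I}\mathbb N\gamma_i$.

The part of $\Upsilon$ supported on $\mathbb N\gamma_j$ is the rank one quasi K-matrix $X_j$. It satisfies the same equation for $i\in\{j,\tau j\}$. By uniqueness, $\sigma X_j=X_j$.

Let $r_j$ be the longest element of $\langle s_j,s_{\tau j}\rangle$. Every element of the fixed subgroup $\widetilde W^\tau$ is a product of elements $r_j$ and an element of length zero, with lengths adding.

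**(F4)** [WZ, Z2] The algebra $U^\imath$ has an anti-involution $\sigma^\imath$ that fixes each $B_i$ and inverts each $k_i$. It has automorphisms $\mathbf T_v$, for $v\in\widetilde W^\tau$, with
$$\mathbf T_{v'\cdot v}=\mathbf T_{v'}\mathbf T_v,\qquad\sigma^\imath\mathbf T_v^{-1}\sigma^\imath=\mathbf T_{v^{-1}}.$$
They agree with $T_v$ when $v$ has length zero, and
$$\mathbf T_{r_j}^{-1}(x)=X_j\,T_{r_j}^{-1}(x)\,X_j^{-1}\qquad(x\in U^\imath).\tag{6}$$

For $i\in I$ put
$$\varpi_i=\sum_{j\in\{i,\tau i\}}\omega_j,\qquad B_{i,r}=o(i)^r\mathbf T_{\varpi_i}^{-r}B_i,\qquad B_i(z)=\sum_{r\in\mathbb Z}B_{i,r}z^r.$$
The sign $C=o(i)o(\tau i)$ is independent of $i$. It equals $-1$ only in type $A_{2n}$ with $\tau\ne\mathrm{id}$.

**(F5)** [BaK, LW, Z1, LWZ, LPWZ] The algebra $U^\imath$ is generated by the $k_i$, the $B_{i,r}$, and the coefficients of series $\vartheta_i(z)=k_i^{-1}+\sum_{m\ge1}\vartheta_{i,m}z^m$, $i\in I$. They satisfy
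$$\begin{aligned}&(p_iz-w)B_i(z)B_{\tau i}(w)+(p_iw-z)B_{\tau i}(w)B_i(z)\\&\qquad=\frac{\varsigma_ip_i}{q_i-q_i^{-1}}\,\boldsymbol\delta(Czw)(z-w)\big(\vartheta_i(z)-\vartheta_{\tau i}(w)\big),\end{aligned}\tag{7}$$
$$[k_i\vartheta_{i,1},B_j(z)]=\big(b_{ij}(1)z^{-1}-Cb_{\tau i,j}(1)z\big)B_j(z).\tag{8}$$
In terms of the generators $\Theta_{i,m}$ of those papers,
$$\vartheta_i(z)=k_i^{-1}\,\frac{1-p_i^{-1}Cz^2}{1-Cz^2}\Big(1+(q_i-q_i^{-1})\sum_{m\ge1}\Theta_{i,m}z^m\Big).$$

## 3. Results

Let $\varrho=2\sum_{i\in I}\omega_i$. Choose a reduced expression $t_\varrho=r_{j_L}\cdots r_{j_1}$, and extend $(j_n)$ periodically to all $n\in\mathbb Z$. Define
$$\Upsilon_+=X_{j_1}\cdot T_{r_{j_1}}^{-1}(X_{j_2})\cdot T_{r_{j_1}}^{-1}T_{r_{j_2}}^{-1}(X_{j_3})\cdots,$$
$$\Upsilon_-=\cdots T_{r_{j_0}}T_{r_{j_{-1}}}(X_{j_{-2}})\cdot T_{r_{j_0}}(X_{j_{-1}})\cdot X_{j_0}.$$
In §4 we show that these products converge in $G$ and do not depend on the reduced expression. We also show that $\Upsilon_\pm-1$ has Drinfeld degrees in $\pm\Gamma\setminus\{0\}$, where $\Gamma=\sum_{i\in I}\mathbb N\gamma_i$.

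**Theorem A (exact factorization).** *For every $\mathfrak g$, every $\tau$ and every $i\in I$,*
$$\vartheta_i(z)=\Upsilon_+\;\phi_i^-(z^{-1})\,\phi^+_{\tau i}(Cz)\;\Upsilon_+^{-1}.$$
*Moreover, with the fraction expanded in $z^{-1}$,*
$$\Upsilon_+^{-1}B_i(z)\Upsilon_+=x_i^-(z^{-1})+\varsigma_ip_i\,\frac{1-Cz^{-2}}{1-p_iCz^{-2}}\;x^+_{\tau i}(Cz)\,\phi_i^+(z^{-1}).\tag{9}$$

The right side of (9) is a current of the form used in the topological realization of [ALPV].

**Theorem B (product formula).** *Let $(\tilde b_{ij}(m))$ be the inverse of $(b_{ij}(m))_{i,j\in I}$. Then $\Upsilon=\Upsilon_+\,e^S\,\Upsilon_-$, where*
$$S=\sum_{m\ge1}C^m\sum_{i,j\in I}\Big(\frac12\,\tilde b_{ij}(m)\,h_{i,m}h_{\tau j,m}+\frac{p_j^m+p_j^{-m}-2}{2m}\,\tilde b_{ij}(2m)\,h_{i,2m}\Big).$$

**Theorem C (exact coproduct).** *There is an element $\Xi=1\otimes1+\sum_\nu\Xi_\nu$, with $\Xi_\nu\in U^\imath\otimes(U_\nu^+\cap U_{>0})$, such that for all $i\in I$*
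$$\Delta\vartheta_i(z)=\Xi\,\big(\vartheta_i(z)\otimes\varphi_i(z)\big)\,\Xi^{-1}.$$
*It is the infinite product (17) below.*

Let $V$ be a finite-dimensional $U$-module of type 1. Its spectral shift $V(u)$ is obtained by letting $x\in U_\mu$ act as $u^{d(\mu)}x$. For formal $u$, this defines a homomorphism $\widehat U\to\operatorname{End}(V)((u))$.

**Theorem D.** *(a) The elements $\Upsilon_\pm$ act on $V(u)$ by rational functions of $u$. So does $\Xi$ on $M\otimes V(u)$, for every finite-dimensional $U^\imath$-module $M$.*

*(b) If $|q|\ne1$, the action of $\Upsilon$ on $V(u)$ converges near $u=0$ and extends meromorphically to $\mathbb C$.*

By (a), Theorems A and C specialize to identities of matrices for all but finitely many $u\in\mathbb C^\times$. For these $u$, the operator $\Upsilon_+$ carries the joint eigenvectors and generalized eigenspaces of the $\varphi_i(z)$ onto those of the $\vartheta_i(z)$. This addresses the eigenvector problem raised in [P, §1.7].

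**Example.** For the $q$-Onsager algebra, $\Upsilon_+=X(x_0^+)X(x_1^+)X(x_2^+)\cdots$, where
$$X(x)=\sum_{n\ge0}\frac{q^n(q-q^{-1})^{2n}}{(q^4-1)(q^8-1)\cdots(q^{4n}-1)}\,x^{2n}.$$
By Theorem A, the part of degree $2\alpha$ in the coefficient of $z$ in $\vartheta(z)$ is $[\Upsilon_+^{[2\alpha]},h_1-h_{-1}]$. This telescopes to $(q-q^{-1})(q^2-q^{-2})x^+_{-1}x^+_0$, in agreement with the direct computation in [P, §4.2].

**Other parameters.** Let $a_i\in\mathbb C^\times$ for $i\in\hat I$. The Hopf automorphism that multiplies $U_\mu$ by $a^\mu$ replaces $\varsigma_i$ by $a_ia_{\tau i}\varsigma_i$. So the theorems transfer to all *balanced* parameters, meaning those with $\varsigma_i=\varsigma_{\tau i}$. After the substitution $z\mapsto a^\delta z$, the constant $C$ in $\varphi_i$ becomes $a^{2\delta}C$. This covers all parameters $\mathbf c$ of [P].

The non-standard embeddings of [P] have the form $\eta_\chi=(\chi\otimes\mathrm{id})\Delta$, where $\chi$ is a character of $U^\imath$. For any such $\chi$, Theorem C gives
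$$\eta_\chi(\vartheta_i(z))=\chi(\vartheta_i(z))\;\Xi_\chi\,\varphi_i(z)\,\Xi_\chi^{-1},\qquad\Xi_\chi=(\chi\otimes\mathrm{id})\Xi.$$

## 4. The elements $\Upsilon_\pm$

**Lemma 1.** *If $Z\in G$ commutes with $B_i$ for all $i\in\hat I$, then $Z=1$.*

*Proof.* Otherwise let $Z_\mu$ be a nonzero component of $Z-1$ of minimal height. The component of $[B_i,Z]$ of degree $\mu-\alpha_i$ is $[F_i,Z_\mu]$. So $Z_\mu$ commutes with all $F_i$, contradicting (F1). ∎

Let $\operatorname{Inv}(v)$ be the set of positive roots $\beta$ with $v\beta<0$.

**Lemma 2.** *For each $v\in\widetilde W^\tau$ there is a unique $X(v)\in G$ such that*
$$\mathbf T_v^{-1}(x)=X(v)\,T_v^{-1}(x)\,X(v)^{-1}\qquad(x\in U^\imath).$$
*We have $X(v'\cdot v)=X(v)\,T_v^{-1}X(v')$. A reduced expression of $v$ writes $X(v)$ as a product of elements of $G$, attached to pairwise distinct orbits $\{\beta,\tau\beta\}\subset\operatorname{Inv}(v)$. The factor attached to $\beta$ is supported on $\mathbb N(\beta+\tau\beta)$.*

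*Proof.* The ratio of two solutions commutes with $U^\imath$, so uniqueness follows from Lemma 1. In length zero take $X(v)=1$.

Consider a product $r_j\cdot v$. The roots $\beta=v^{-1}\alpha_j$ and $\tau\beta$ lie in $\operatorname{Inv}(r_jv)\setminus\operatorname{Inv}(v)$. By (F1), the element $T_v^{-1}X_j$ lies in $G$ and is supported on $\mathbb N(\beta+\tau\beta)$. Applying $T_v^{-1}$ to (6) shows that $X(r_jv)=X(v)\,T_v^{-1}X_j$ has the required property. Iterating gives all the assertions. ∎

Let $P=\sum_{i\in I}\mathbb N\varpi_i$. For $\lambda\in P$, with $\alpha$ running over the positive roots of $\mathfrak g$,
$$\begin{aligned}\operatorname{Inv}(t_\lambda)&=\{\alpha+k\delta:0\le k<\langle\lambda,\alpha\rangle\},\\\operatorname{Inv}(t_{-\lambda})&=\{-\alpha+k\delta:1\le k\le\langle\lambda,\alpha\rangle\}.\end{aligned}\tag{10}$$
Put $X_\lambda^+=X(t_\lambda)$ and $X^-_\lambda=\sigma X(t_{-\lambda})$. By (10), $X_\lambda^\pm-1$ has Drinfeld degrees in $\pm\Gamma\setminus\{0\}$. Lengths of translations are additive on $P$ and on $-P$. Hence
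$$X^+_{\lambda+\lambda'}=X^+_\lambda\,T_\lambda^{-1}(X^+_{\lambda'}),\qquad X^-_{\lambda+\lambda'}=T_\lambda(X^-_{\lambda'})\,X^-_\lambda.\tag{11}$$

The elements $X^\pm_{n\varrho}$ are partial products of $\Upsilon_\pm$. Their factors are attached to distinct positive roots, so only finitely many factors affect a given degree. Thus $\Upsilon_\pm=\lim_n X^\pm_{n\varrho}$ exists and has the properties claimed in §3.

For fixed $\lambda\in P$ we have $\operatorname{ord}(T_{n\varrho}^{\mp1}X^\pm_\lambda-1)\ge n$. So (11) shows that $X^\pm_{n\varrho+\lambda}$ also tends to $\Upsilon_\pm$. Now take $\lambda'=n\varrho$ in (11) and let $n\to\infty$. This gives
$$\Upsilon_+=X^+_\lambda\,T_\lambda^{-1}(\Upsilon_+),\qquad\Upsilon_-=T_\lambda(\Upsilon_-)\,X_\lambda^-.\tag{12}$$

For $x\in U^\imath$ put $x'=\sigma\sigma^\imath(x)\in U$. By (F3), $x'=\Upsilon^{-1}x\Upsilon$. Define homomorphisms $\Psi_\pm:U^\imath\to\widehat U$ by
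$$\Psi_+(x)=\Upsilon_+^{-1}x\Upsilon_+,\qquad\Psi_-(x)=\Upsilon_-x'\Upsilon_-^{-1}.$$

**Lemma 3.** *For $\lambda\in P$ we have $\Psi_\pm\circ\mathbf T_\lambda=T_\lambda\circ\Psi_\pm$. For $x\in U^\imath$ we have $\operatorname{ord}\Psi_+(x)=\operatorname{ord}\Psi_-(x)$.*

*Proof.* Lemma 2 and (12) give $\Psi_+\mathbf T_\lambda^{-1}=T_\lambda^{-1}\Psi_+$.

Next apply Lemma 2 to $t_{-\lambda}$ and $\sigma^\imath x$, and then apply $\sigma$. By (F1) and (F4), the result is
$$(\mathbf T_\lambda x)'=(X_\lambda^-)^{-1}\,T_\lambda(x')\,X_\lambda^-.$$
Together with (12), this gives $\Psi_-\mathbf T_\lambda=T_\lambda\Psi_-$.

Finally, both $\Psi_+(x)$ and $\Psi_-(x)$ are conjugate to $x$ under $G$. ∎

## 5. The real currents

Fix $i\in I$.

**Lemma 4.** *Only the Drinfeld degrees $-\alpha_i$ and $\alpha_{\tau i}$ occur in $\Psi_\pm(B_i)$.*

*Proof.* We have $B_i'=F_i+\varsigma_iK_iE_{\tau i}$. So $\Psi_+(B_i)$ has Drinfeld degrees in $-\alpha_i+\Gamma$, and $\Psi_-(B_i)$ has Drinfeld degrees in $\alpha_{\tau i}-\Gamma$. Both have $\operatorname{ord}\ge0$.

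The map $T_\lambda$ lowers $d(\mu)$ by $\langle\lambda,\bar\mu\rangle$. Applying Lemma 3 to $x=\mathbf T_\lambda B_i$, we obtain for every $\lambda\in P$
$$\operatorname{ord}T_\lambda\Psi_+(B_i)=\operatorname{ord}T_\lambda\Psi_-(B_i)\ge-\langle\lambda,\alpha_{\tau i}\rangle.$$
Suppose $\mu$ occurs in $\Psi_+(B_i)$, and write $\bar\mu=-\alpha_i+\gamma$ with $\gamma\in\Gamma$. The inequality gives $\langle\lambda,\gamma-\gamma_i\rangle\le d(\mu)$ for all $\lambda\in P$. Taking $\lambda=n\varpi_j$ with $n$ large, we get $\langle\varpi_j,\gamma-\gamma_i\rangle\le0$ for all $j\in I$.

Now $\langle\varpi_j,\gamma_l\rangle$ equals $2$ if $l\in\{j,\tau j\}$, and $0$ otherwise. Hence $\gamma\in\{0,\gamma_i\}$.

In the same way,
$$\operatorname{ord}T_\lambda^{-1}\Psi_-(B_i)=\operatorname{ord}T_\lambda^{-1}\Psi_+(B_i)\ge-\langle\lambda,\alpha_i\rangle.$$
If $\mu$ occurs in $\Psi_-(B_i)$ and $\bar\mu=\alpha_{\tau i}-\gamma$, this again gives $\langle\lambda,\gamma-\gamma_i\rangle\le d(\mu)$. So again $\gamma\in\{0,\gamma_i\}$. ∎

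It therefore suffices to know $\Upsilon_\pm$ to first order. Put
$$\kappa_i=\frac{\varsigma_ip_i}{1+p_i},\qquad Y_i=-(q_i-q_i^{-1})\,\kappa_i\sum_{j\in\{i,\tau i\}}E_jE_{\tau j}.$$
Then
$$[F_i,Y_i]=\kappa_i\{K_i-K_i^{-1},E_{\tau i}\}=\varsigma_i(K_iE_{\tau i}-E_{\tau i}K_i^{-1}),\tag{13}$$
and likewise with $i$ and $\tau i$ exchanged. These are the equations that (F3) imposes in degree $\gamma_i$. By (F1), $Y_i$ is the component of $X_i$ of degree $\gamma_i$.

**Lemma 5.** *We have*
$$\Upsilon_+^{[\gamma_i]}=\sum_{k\ge0}T_{\varpi_i}^{-k}Y_i,\qquad\Upsilon_-^{[-\gamma_i]}=\sum_{k\ge1}T_{\varpi_i}^kT_{r_i}^{-1}Y_i.$$

*Proof.* The element $\gamma_i$ is indecomposable in $\Gamma$. So taking the part of Drinfeld degree $\pm\gamma_i$ is additive on the products under consideration. A factor attached to $\beta$ contributes only if $\pm\bar\beta\in\{\alpha_i,\alpha_{\tau i}\}$. By (10), at most one factor of $X^\pm_{\varpi_i}$ is of this kind.

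Since $t_{\varpi_i}$ makes $\alpha_i$ and $\alpha_{\tau i}$ negative, we can write $t_{\varpi_i}=v\cdot r_i$ and $t_{-\varpi_i}=r_i\cdot v^{-1}$. The contributing factor of $X^+_{\varpi_i}$ is then $X_i$. That of $X^-_{\varpi_i}$ is
$$\sigma T_{v^{-1}}^{-1}X_i=T_vX_i=T_{\varpi_i}T_{r_i}^{-1}X_i.$$
Hence (12) gives
$$\Upsilon_+^{[\gamma_i]}=Y_i+T_{\varpi_i}^{-1}\Upsilon_+^{[\gamma_i]},\qquad\Upsilon_-^{[-\gamma_i]}=T_{\varpi_i}T_{r_i}^{-1}Y_i+T_{\varpi_i}\Upsilon_-^{[-\gamma_i]}.$$
Iterate these equations. Each step raises the order of the remainder by $2$. ∎

**Proposition 6.** *Formula (9) holds. Moreover, with the fraction expanded in $z$,*
$$\Psi_-(B_i(z))=\frac{1-Cz^2}{1-p_i^{-1}Cz^2}\,x_i^-(z^{-1})K_{\tau i}^{-1}\phi^+_{\tau i}(Cz)+\varsigma_ip_i\,x^+_{\tau i}(Cz)K_i.\tag{14}$$

*Proof.* By Lemma 4, $\Psi_+(B_i)=B_i+[F_i,\Upsilon_+^{[\gamma_i]}]$. For $j\in\{i,\tau i\}$ we have $T_{\varpi_i}^{-k}(E_jE_{\tau j})=C^kx^+_{j,k}x^+_{\tau j,k}$. Using Lemma 5, with (13) for $k=0$ and (3) for $k\ge1$, we get
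$$\Psi_+(B_i)=F_i+\kappa_i\sum_{k\ge0}C^k\{x^+_{\tau i,k},\phi^+_{i,k}\}.$$
Apply $o(i)^rT_{\varpi_i}^{-r}$ and use Lemma 3. This yields
$$\Psi_+(B_i(z))=x_i^-(z^{-1})+\kappa_i\{x^+_{\tau i}(Cz),\phi_i^+(z^{-1})\}.$$
Now (9) follows from (5) and the identity $1+g_{i,\tau i}(t)=(1+p_i)(1-t)/(1-p_it)$.

Similarly, $\Psi_-(B_i)=B_i'+\varsigma_i[\Upsilon_-^{[-\gamma_i]},K_iE_{\tau i}]$. The map $T_{r_i}^{-1}$ sends $E_i,E_{\tau i}$ to $-K_i^{-1}F_i,-K_{\tau i}^{-1}F_{\tau i}$, in some order. Put $y_{j,k}=K_j^{-1}x^-_{j,k}$. Lemma 5 then reads
$$\Upsilon_-^{[-\gamma_i]}=-(q_i-q_i^{-1})\,\kappa_i\sum_{k\ge1}C^k\sum_{j\in\{i,\tau i\}}y_{j,k}\,y_{\tau j,k}.$$
For $k\ge1$, relation (3) gives
$$[y_{j,k},E_lK_l]=-\delta_{jl}\,\phi^+_{j,k}/(q_j-q_j^{-1}).$$
Also $K_iE_{\tau i}=q_i^2k_iE_{\tau i}K_{\tau i}$, the element $k_i$ commutes with $\Upsilon_-$, and $\varsigma_i\kappa_iq_i^2=(1+p_i)^{-1}$. Therefore
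$$\Psi_-(B_i)=\varsigma_iK_iE_{\tau i}+\frac{K_{\tau i}^{-1}}{1+p_i}\sum_{k\ge0}C^k\{x^-_{i,k},\phi^+_{\tau i,k}\},$$
where the term $k=0$ accounts for $F_i$. Translating as before gives
$$\Psi_-(B_i(z))=\varsigma_iK_ix^+_{\tau i}(Cz)+\frac{K_{\tau i}^{-1}}{1+p_i}\{x_i^-(z^{-1}),\phi^+_{\tau i}(Cz)\}.$$
Now (14) follows from (5) and the identity $1+g_{\tau i,i}(t)^{-1}=(1+p_i)(1-t)/(p_i-t)$. ∎

## 6. Proof of Theorem A

**Lemma 7.** *The $\vartheta_i(z)$ form the only family in $\widehat U[[z]]$ with constant terms $k_i^{-1}$ that satisfies (7) and (8).*

*Proof.* Let $D_i(z)=D_{i,1}z+\cdots$ be the difference of two such families. The coefficient of $w^0$ in (7) gives
$$(z-Cz^{-1})D_i(z)=(z-Cz^{-1})D_{\tau i}(Cz^{-1}).$$
The left side is a power series in $z$ with constant term $-CD_{i,1}$. The right side is a power series in $z^{-1}$ with constant term $CD_{\tau i,1}$. Hence
$$D_i(z)=\frac{D_{i,1}\,z}{1-Cz^2},\qquad D_{\tau i,1}=-D_{i,1}.$$
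This settles the case $\tau i=i$.

Suppose $\tau i\ne i$, and write $D=D_{i,1}$. By (8) for $i$ and for $\tau i$, both $k_iD$ and $k_i^{-1}D$ commute with $B_i$. Thus
$$B_ik_iD=k_i^2(k_i^{-1}D)B_i=k_i^2B_ik_i^{-1}D=q_i^{-4}p_i^2\,B_ik_iD.$$
Since $q_i^{-4}p_i^2\ne1$, we get $B_ik_iD=0$. Left multiplication by $F_i$ is injective on $U$. Considering components of minimal height, we conclude that $D=0$. ∎

It remains to check that the currents $\Psi_+(B_i(z))$ and the series $\varphi_i(z)$ satisfy (7) and (8). Lemma 7 then applies to $\Upsilon_+\varphi_i(z)\Upsilon_+^{-1}$, whose constant term is $k_i^{-1}$. Computations of this kind appear in [LuP, ALPV]; we give the one we need.

For (8), note that $k_i\varphi_{i,1}=Ch_{\tau i,1}-h_{i,-1}$. By (2), its commutator multiplies both $x_j^-(z^{-1})$ and $x^+_{\tau j}(Cz)$ by $b_{ij}(1)z^{-1}-Cb_{\tau i,j}(1)z$, as required.

For (7), put $j=\tau i$ and $p=p_i$. Write the right side of (9) as $f_i(z)+e_i(z)$, where
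$$f_i(z)=x_i^-(z^{-1}),\qquad e_i(z)=c(z)\,x_j^+(Cz)\phi_i^+(z^{-1}),\qquad c(z)=\varsigma_ip\,\frac{1-Cz^{-2}}{1-pCz^{-2}}.$$
In a fixed coefficient of $z^rw^s$, taking the $n$-th term of a series $c$, $g^{\pm1}$ or $\phi^+$ raises $d$ by at least $n$. So the products of these currents, and their reorderings by (5), are finite sums in each degree. We split the left side of (7) by Drinfeld degree.

*Degree $-\gamma_i$.* This part vanishes by (4).

*Degree $\gamma_i$.* Move the factors $\phi^+$ to the right using (5). Both $e_i(z)e_j(w)$ and $e_j(w)e_i(z)$ acquire the same factor $g_{ii}(C/zw)$. So this part also vanishes by (4).

*Degree $0$.* By (5) and (3),
$$\begin{aligned}&(pz-w)f_i(z)e_j(w)+(pw-z)e_j(w)f_i(z)\\&\quad=(w-pz)\,c(w)\,[x_i^+(Cw),x_i^-(z^{-1})]\,\phi_j^+(w^{-1})\\&\quad=\frac{\varsigma_ip}{q_i-q_i^{-1}}\,\boldsymbol\delta(Czw)(z-w)\big(\phi_i^-(z^{-1})-\phi_i^+(z^{-1})\big)\phi_j^+(w^{-1}).\end{aligned}$$
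The last step uses $(w-pz)c(w)=\varsigma_ip(w-z)$ at $z=Cw^{-1}$. The other two terms of degree $0$ are obtained by exchanging $(i,z)$ with $(j,w)$. In the sum, the products $\phi_i^+\phi_j^+$ cancel, and what remains is
$$\frac{\varsigma_ip}{q_i-q_i^{-1}}\,\boldsymbol\delta(Czw)(z-w)\big(\varphi_i(z)-\varphi_j(w)\big).$$
This proves (7), and hence Theorem A. ∎

## 7. Proof of Theorem B

By (F2), $e^S\in G$. By (2), moving a function of the $h_{i,m}$ to the right past $x_l^\pm(w)$ replaces $h_{i,m}$ by $h_{i,m}\pm b_{il}(m)w^{-m}$. The matrices $b(m)$ are symmetric and $\tau$-invariant, so this substitution changes $S$ by
$$\sum_{m\ge1}C^m\Big(\pm h_{\tau l,m}w^{-m}+\frac{(p_l^m-p_l^{-m})\pm(p_l^m+p_l^{-m}-2)}{2m}\,w^{-2m}\Big).$$
The fraction equals $\pm(p_l^{\pm m}-1)/m$. Exponentiating, we find
$$e^{\pm S}x_l^\pm(w)\,e^{\mp S}=\frac{1-Cw^{-2}}{1-p_l^{\pm1}Cw^{-2}}\;x_l^\pm(w)\,K_{\tau l}^{-1}\phi^+_{\tau l}(Cw^{-1}).$$
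Use the lower sign with $(l,w)=(i,z^{-1})$ and the upper sign with $(l,w)=(\tau i,Cz)$. Comparing with (9) and (14) gives
$$e^S\,\Psi_-(B_i(z))\,e^{-S}=\Psi_+(B_i(z)).$$

Hence $Z=\Upsilon_+e^S\Upsilon_-\Upsilon^{-1}\in G$ commutes with every $B_{i,r}$. It commutes with every $k_i$, because its degrees are $\tau$-invariant. So the series $Z\vartheta_i(z)Z^{-1}$ satisfy (7) and (8), and they equal $\vartheta_i(z)$ by Lemma 7. By (F5), $Z$ commutes with all of $U^\imath$. Lemma 1 gives $Z=1$. ∎

## 8. Proof of Theorem C

We work in the algebra of formal sums of elements of $U_\mu\otimes U_\nu$, with both $\nu$ and $\mu+\nu$ confined to a translate of $\hat Q_+$. It contains $U\otimes U$, $G\otimes1$ and $\Delta(G)$.

Let $R_j\in\prod_\nu U^-_{-\nu}\otimes U^+_\nu$, where $\nu\in\mathbb N\alpha_j+\mathbb N\alpha_{\tau j}$, be Lusztig's quasi R-matrix of the subdiagram $\{j,\tau j\}$. Its constant term is $1\otimes1$. We use three standard facts.

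1. For $x$ in the quantum group of this subdiagram, $\Delta(x)R_j=R_j\bar\Delta(x)$ [Lu, 4.1.2]. Here $\bar\Delta K_l=\Delta K_l$ and
$$\bar\Delta E_l=E_l\otimes1+K_l^{-1}\otimes E_l,\qquad\bar\Delta F_l=F_l\otimes K_l+1\otimes F_l.$$
2. For all $x\in U$, we have $\Delta(T_{r_j}^{-1}x)\,R_j=R_j\,(T_{r_j}^{-1})^{\otimes2}\Delta(x)$ ([Lu, 37.3.2], [KR]).
3. We have $\Delta\phi_i^\pm(z)\equiv\phi_i^\pm(z)\otimes\phi_i^\pm(z)$ modulo $U\otimes U_{>0}$ [Da, Proposition 7.1].

Put $v_n=r_{j_n}\cdots r_{j_1}$, and define the product, ordered from left to right,
$$R(n)=\prod_{m=1}^n(T_{v_{m-1}}^{-1})^{\otimes2}R_{j_m}.$$
As in §4, $R(n)$ has a limit $R_+$. Iterating fact 2 gives
$$\Delta(T_{v_n}^{-1}x)\,R(n)=R(n)\,(T_{v_n}^{-1})^{\otimes2}\Delta(x).\tag{15}$$

Take $v_n=t_{N\varrho}$, and let $x$ be a coefficient of $\varphi_i(z)$. The translation fixes $x$. It raises $d$ by at least $N$ on the second leg of each of the finitely many error terms in fact 3. Letting $N\to\infty$, as in [KT], we get
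$$\Delta(\varphi_i(z))\,R_+=R_+\,\big(\varphi_i(z)\otimes\varphi_i(z)\big).$$
By Theorem A, the conjugation formula of Theorem C therefore holds with
$$\Xi=\Delta(\Upsilon_+)\,R_+\,(\Upsilon_+^{-1}\otimes1).$$

It remains to show that $\Xi$ has the stated form. We begin in rank one, following [BW, Ko]. Put $\Xi^{(j)}=\Delta(X_j)R_j(X_j^{-1}\otimes1)$. Decompose it by the degree $\nu$ of the second leg. Then $\Xi^{(j)}_\nu\in\widehat U\otimes U^+_\nu$ and $\Xi^{(j)}_0=1\otimes1$. For $l\in\{j,\tau j\}$, fact 1 and (F3) give
$$\begin{aligned}&\big(B_l\otimes K_l^{-1}+1\otimes F_l+\varsigma_lk_l^{-1}\otimes E_{\tau l}K_l^{-1}\big)\,\Xi^{(j)}\\&\qquad=\Xi^{(j)}\big(B_l\otimes K_l+1\otimes F_l+\varsigma_lk_l\otimes K_lE_{\tau l}\big).\end{aligned}\tag{16}$$

Suppose that all components of height less than that of $\nu\ne0$ have first legs in $U^\imath$. Then (16) gives $[1\otimes F_l,\Xi^{(j)}_\nu]\in U^\imath\otimes U$. By (F1), the map $y\mapsto([F_l,y])_l$ is injective on $U_\nu^+$. So $\Xi^{(j)}_\nu\in U^\imath\otimes U^+_\nu$, and by induction this holds for all $\nu$.

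Now $\Xi$ is the limit of
$$\Xi(n)=\Delta(X(v_n))\,R(n)\,(X(v_n)^{-1}\otimes1).$$
With $v=v_{n-1}$, Lemma 2 and (15) give
$$\begin{aligned}\Xi(n)&=\Delta(X(v))\,R(n-1)\,\big((T_v^{-1})^{\otimes2}\,\Xi^{(j_n)}\big)\,(X(v)^{-1}\otimes1)\\&=\Xi(n-1)\,(\mathbf T_v^{-1}\otimes T_v^{-1})\,\Xi^{(j_n)}.\end{aligned}$$
Thus
$$\Xi=\prod_{n\ge1}\big(\mathbf T_{v_{n-1}}^{-1}\otimes T_{v_{n-1}}^{-1}\big)\,\Xi^{(j_n)}.\tag{17}$$
The $n$-th factor has first legs in $U^\imath$. Its second legs lie in $U^+$, in degrees $\mathbb N\beta_n+\mathbb N\tau\beta_n$, where $\beta_n=v_{n-1}^{-1}\alpha_{j_n}$. These roots are distinct and have positive Drinfeld degree, by (10). So only finitely many factors contribute to each $\Xi_\nu$, and $\Xi$ has the stated form. ∎

## 9. Proof of Theorem D

On $V$, the series $\phi_i^\pm(z)$ are the expansions at $0$ and $\infty$ of a single operator-valued rational function (see [GT1, §3]). Decompose $V=\bigoplus_\ell V_\ell$ into joint generalized eigenspaces of all the $\phi_i^\pm(z)$.

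The eigenvalue of $K_i^{-1}\phi_i^+(z)$ on $V_\ell$ is a rational function, and its value at $\infty$ is the eigenvalue of $K_i^{-2}$. Hence the eigenvalues of the $h_{i,m}$ determine both $\ell$ and the weight of $V_\ell$.

**(a)** Consider the linear equations
$$\vartheta_i(z)N=N\varphi_i(z)\qquad(i\in I)$$
for an operator $N$ on $V(u)$ such that $N-1$ strictly raises weights. Their coefficients lie in $\mathbb C[u^{\pm1}]$. By Theorem A, $\Upsilon_+$ is a solution over $\mathbb C((u))$.

Let $N$ be any solution over that field. Then $\Upsilon_+^{-1}N$ commutes with the $\varphi_i(z)$. So it commutes with the coefficients of $\log(k_i\varphi_i(z))$, which act as
$$C^mu^mh_{\tau i,m}-u^{-m}h_{i,-m}.\tag{18}$$
The joint generalized eigenspaces of these operators are the spaces $V_\ell((u))$. So $\Upsilon_+^{-1}N$ preserves weights. Being unitriangular, it equals $1$.

A linear system over $\mathbb C(u)$ with a unique solution over an extension field has that solution in $\mathbb C(u)$. Hence $\Upsilon_+$ acts rationally.

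Theorems A and B give $\vartheta_i(z)'\,\Upsilon_-^{-1}=\Upsilon_-^{-1}\varphi_i(z)$, and $\vartheta_i(z)'$ has coefficients in $U$. The same argument, with weight-lowering operators, applies to $\Upsilon_-^{-1}$.

For $\Xi$, use the equations of Theorem C and triangularity with respect to the weights of $V$. The operators (18) then acquire commuting summands that act on $M$ and do not depend on $u$. Their joint eigenvalues still determine $\ell$, so the argument is unchanged.

**(b)** By (a) and Theorem B, it suffices to treat $e^S$ on one space $V_\ell$. The factors $\frac12$ in $S$ could a priori produce branch points. We show that they do not.

Let $\mathbb Z[\mathbb C^\times]$ be the group ring of $\mathbb C^\times$, with basis $[a]$, and put
$$\mathcal R=\mathbb Z[\mathbb C^\times]\big[t^{\pm1},\,(1-t^n)^{-1}:n\ge1\big].$$
For $m\ge1$, let $\xi\mapsto\xi\langle m\rangle$ be the homomorphism $\mathcal R\to\mathbb C$ given by $[a]\mapsto a^m$ and $t\mapsto q^m$. Let $\psi$ be the endomorphism of $\mathcal R$ given by $[a]\mapsto[a^2]$ and $t\mapsto t^2$. Then
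$$(\psi\xi)\langle m\rangle=\xi\langle2m\rangle,\qquad\psi\xi\equiv\xi^2\pmod{2\mathcal R}.$$

Expand $\xi\in\mathcal R$ in $t$ if $|q|<1$, and in $t^{-1}$ if $|q|>1$. This gives $\xi\langle m\rangle=\sum_cn_cc^m$. Here $c$ runs through finitely many geometric progressions tending to $0$, and the integers $n_c$ grow at most polynomially along each. Hence
$$\exp\sum_{m\ge1}\frac{\xi\langle m\rangle}{m}x^m=\prod_c(1-cx)^{-n_c}\tag{19}$$
converges near $0$ and is meromorphic on $\mathbb C$. Applying $x\,d/dx$ repeatedly to its logarithm shows that $\sum_mm^k\xi\langle m\rangle x^m$ has the same properties for every $k\ge0$.

Put $\mathsf b_{ij}=t^{(\alpha_i,\alpha_j)}-t^{-(\alpha_i,\alpha_j)}$ for $i,j\in I$. By [GT2, Appendix A], there is an integer $n\ge1$ such that the inverse matrix $(\tilde{\mathsf b}_{ij})$ has entries in $(t^n-t^{-n})^{-1}\mathbb Z[t^{\pm1}]\subset\mathcal R$. We have $\tilde b_{ij}(m)=m\,\tilde{\mathsf b}_{ij}\langle m\rangle$.

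On $V_\ell$, the function $K_i^{-1}\phi_i^+(z)$ is a scalar rational function times a unipotent one. Both factors are regular and invertible at $0$ and $\infty$. Taking logarithms and partial fractions gives
$$h_{i,m}=\frac{\xi_i\langle m\rangle}{m}+\sum_{a\in\mathbb C^\times,\;k\ge0}m^ka^mN_{i,a,k}\qquad(m\ge1).$$
Here $\xi_i\in\mathbb Z[\mathbb C^\times]$, the sum is finite, and the $N_{i,a,k}$ are commuting nilpotent operators.

Substitute this into $S$, and put $x=Cu^2$. The nilpotent part of $S$ is a finite combination of series $\sum_mm^k\xi\langle m\rangle x^m$ with $k\ge0$, whose coefficients are commuting nilpotent operators. Its exponential is a polynomial in these series, so it is meromorphic.

Put $\eta_j=\sum_i\tilde{\mathsf b}_{ij}\xi_i$ and $\epsilon_j=(\alpha_j,\alpha_{\tau j})$. The scalar part of $S$ is $\sum_m\Lambda\langle m\rangle x^m/(2m)$, where
$$\Lambda=\sum_{j,l}\mathsf b_{l,\tau j}\,\eta_j\eta_l+\sum_j(t^{\epsilon_j}+t^{-\epsilon_j}-2)\,\psi\eta_j.$$
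The matrix $(\mathsf b_{l,\tau j})$ is symmetric, with diagonal entries $t^{\epsilon_j}-t^{-\epsilon_j}$. Therefore
$$\Lambda\equiv\sum_j(t^{\epsilon_j}-t^{-\epsilon_j})\,\eta_j^2+\sum_j(t^{\epsilon_j}+t^{-\epsilon_j})\,\eta_j^2\equiv0\pmod{2\mathcal R}.$$
So $\Lambda/2\in\mathcal R$, and the exponential of the scalar part is meromorphic by (19). ∎
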